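\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Homological transversality and shadowing]{A short proof that homological transversality implies shadowing for Axiom A diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Murakami (2024) showed that an Axiom A diffeomorphism has the shadowing property when its stable and unstable manifolds satisfy a homological transversality condition going back to Petrov and Pilyugin (2015). We give a short proof of this theorem, under a slightly weaker hypothesis. It consists of the usual shadowing lemma near a hyperbolic set, one application of the Brouwer degree, and the pigeonhole principle. We also deduce that $C^0$ transversality implies shadowing for Axiom A diffeomorphisms in dimension at most five.
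\end{abstract}

\maketitle

\section{Introduction}

Axiom A and the strong transversality condition together imply the shadowing property (see \cite{Ro,Pi}), and they characterize its Lipschitz version \cite{PT}. For ordinary shadowing, some tangencies are harmless. On surfaces the right condition for an Axiom A diffeomorphism is $C^0$ transversality, as was announced by Sakai \cite{Sa} and proved by Pilyugin and Sakai \cite{PS}. Petrov and Pilyugin \cite{PP} defined $C^0$ transversality in all dimensions and found a homological criterion for it, the condition $T$. Murakami \cite{Mu} then proved that each of two versions of this criterion, the $T^{s,u}$-condition and the $T^{u,s}$-condition, implies shadowing.

Murakami's proof, the only one we know of, carries a disk along the pseudotrajectory. It requires semi-invariant disk families near the basic sets, a homological inclination lemma, a separate proof that there are no cycles, and an induction over classes of pseudotrajectories. In this paper we give a proof that uses none of these.

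Throughout, $M$ is a closed smooth manifold of dimension $m\ge1$, $f$ is a $C^1$ Axiom A diffeomorphism of $M$, and $\Omega$ is its nonwandering set. Informally, a pair $(X,Y)$ of submanifolds satisfies the condition $T$ at $z$ if, arbitrarily near $z$, there is a disk in $Y$ whose boundary has nonzero linking number with $X$. Precise definitions are in Section~\ref{sec.prelim}.

\begin{thm}\label{thm.main}
Suppose that, for every $z\in M$, at least one of the pairs $(W^s(z),W^u(z))$ and $(W^u(z),W^s(z))$ satisfies the condition $T$ at $z$. Then $f$ has the shadowing property. In particular, this conclusion holds under the $T^{s,u}$-condition and under the $T^{u,s}$-condition.
\end{thm}

The last sentence is \cite[Theorem 1.1]{Mu}. We obtain the theorem from the following special case.

\begin{pro}\label{pro.glue}
Under the hypothesis of Theorem~\ref{thm.main}, $\Omega$ has an open neighborhood $U$ with the following property. For all $k\ge0$ and $\e>0$ there is $d>0$ such that, if $\{x_t;t\in\Z\}$ is a $d$-pseudotrajectory and a finite interval $I\subset\Z$ contains at most $k$ times $t$ with $x_t\notin U$, then $\{x_t;t\in I\}$ is $\e$-shadowed.
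\end{pro}

To prove the proposition, we cut the pseudotrajectory at its excursions from $U$, shadow each piece by a continuous family of orbit segments, and match the ends of all the segments at once by a degree argument. The theorem follows because a true orbit can visit each of finitely many wandering sets only once, so that the proposition itself bounds the number of excursions.

Several ingredients are borrowed. Separating long stays near $\Omega$ from short transitions is common to \cite{PS,Mu}, and our limit argument is modeled on convergence to broken trajectories in Morse theory. Constructing orbit segments with jumps and then solving for zero jumps is the idea of Lin's method \cite{Li}. Degree theory has been used to follow topologically crossing connections by Battelli and Fe\v{c}kan \cite{BF}, and in the method of covering relations \cite{ZG,DSZ}. The count of visits to wandering sets is Birkhoff's \cite{Bi}.

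Our second result concerns the following notion from \cite{PP}.

\begin{dfn}
Continuous maps $h_i:A_i\to M$, $i=1,2$, are \emph{$C^0$ transverse} if, whenever $h_1(a_1)=h_2(a_2)$ and $A_i'$ is a neighborhood of $a_i$, we have $\tilde h_1(A_1')\cap\tilde h_2(A_2')\ne\emptyset$ for all continuous $\tilde h_i:A_i\to M$ that are sufficiently close to $h_i$ in the uniform metric. The diffeomorphism $f$ satisfies the \emph{$C^0$ transversality condition} if the immersions of $W^s(p)$ and $W^u(q)$ are $C^0$ transverse for all $p,q\in\Omega$.
\end{dfn}

\begin{thm}\label{thm.low}
If $f$ satisfies the $C^0$ transversality condition and
\[
\dim W^s(z),\ \dim W^u(z)\in\{0,1,2,m-2,m-1,m\},\qquad z\in M,
\]
then $f$ has the shadowing property.
\end{thm}

This contains \cite[Theorem 1.6]{Mu}, where the admissible dimensions are $0,1,m-1,m$. The assumption on dimensions is automatic for $m\le5$, which gives the following corollary; the case $m\le3$ is in \cite{Mu}.

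\begin{cor}
On a closed manifold of dimension at most $5$, every $C^1$ Axiom A diffeomorphism satisfying the $C^0$ transversality condition has the shadowing property.
\end{cor}

\section{Preliminaries}\label{sec.prelim}

Let $I\subset\Z$ be an interval. A sequence $\{x_t;t\in I\}$ is a \emph{$d$-pseudotrajectory} if $\dist(f(x_t),x_{t+1})<d$ whenever $t,t+1\in I$. It is \emph{$\e$-shadowed} by $x$ if $\dist(f^t(x),x_t)<\e$ for all $t\in I$. The \emph{shadowing property} means that, given $\e>0$, all $d$-pseudotrajectories indexed by $\Z$ are $\e$-shadowed once $d$ is small enough. As $M$ is compact, the choice of Riemannian metric does not matter.

We quote two textbook facts about Axiom A diffeomorphisms (see \cite{Bo,Sh}). Neighborhoods, compactness and continuity in a stable or unstable manifold always refer to its manifold topology.
\begin{enumerate}
\item[(H1)] The invariant splitting $T_\Omega M=E^s\oplus E^u$ is continuous, and there is a smooth Riemannian metric, which we fix, such that $\|Df|_{E^s}\|<1$ and $\|Df^{-1}|_{E^u}\|<1$.
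\item[(H2)] Every $z\in M$ lies on the stable manifold of a point of $\Omega$. This manifold $W^s(z)$ is an injectively $C^1$-immersed Euclidean space, and $\diam f^t(D)\to0$ as $t\to\infty$ for every compact $D\subset W^s(z)$. The same holds for $W^u(z)$ and $f^{-1}$.
\end{enumerate}

Let $P\subset\R^n$ be a convex body, that is, a compact convex set with nonempty interior. A continuous map $\Phi:P\to\R^n$ \emph{has nonzero degree} if $0\notin\Phi(\partial P)$ and its Brouwer degree at $0$ is not zero; for $n=0$ this always holds. Such a map has a zero. The property is preserved by homotopies with no zeros on $\partial P$, hence by uniformly small perturbations. It is also preserved by Cartesian products, since $\deg(\Phi_1\times\Phi_2)=\deg\Phi_1\cdot\deg\Phi_2$. See \cite{DM} for these facts.

Let $(X,Y)$ be $(W^s(z),W^u(z))$ or $(W^u(z),W^s(z))$, and put $c=m-\dim X$. A $C^1$ chart
\[
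\varphi=(\varphi',\varphi''):V\to(-1,1)^{m-c}\times(-1,1)^c
\]
around $z$ is \emph{adapted to $X$} if $v\mapsto\varphi^{-1}(v,0)$ parametrizes an open neighborhood $X_\varphi$ of $z$ in $X$. We write $D^c$ for the closed unit ball of $\R^c$.

\begin{dfn}\label{dfn.T}
The pair $(X,Y)$ satisfies the \emph{condition $T$ at $z$} if, for all neighborhoods $X'\subset X$ and $Y'\subset Y$ of $z$, there are an adapted chart $\varphi$ with $X_\varphi\subset X'$ and a continuous map $\gamma:D^c\to Y'$ with image in $V$ such that $\varphi''\circ\gamma$ has nonzero degree.
\end{dfn}

\begin{rk}
For $c=0$ the condition always holds. For $c>0$, the requirement on the degree says that $\varphi\circ\gamma$ maps $\partial D^c$ into $(-1,1)^m\setminus((-1,1)^{m-c}\times\{0\})$ and induces a nontrivial homomorphism on $\widetilde H_{c-1}$. Indeed, the projection of this set to $\R^c\setminus\{0\}$ is a homotopy equivalence. This is the form in which the condition appears in \cite{PP} and \cite[Definition 2.1]{Mu}. The \emph{$T^{s,u}$-condition} of \cite{Mu} requires it for $(W^s(z),W^u(z))$ at every $z$, with $\gamma$ moreover an embedding centered at $z$. The \emph{$T^{u,s}$-condition} requires the same for the reversed pair. Thus each of them implies the hypothesis of Theorem~\ref{thm.main}.
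\end{rk}

The condition $T$ enters only through the next lemma, which is a variant of \cite[Proposition 2]{PP}.

\begin{lem}\label{lem.cross}
Suppose that one of the two pairs satisfies the condition $T$ at $z$, and let $\e>0$. Then there are a convex body $P\subset\R^m$, a chart $\varphi:V\to\R^m$, and continuous maps $a,b:P\to V$ such that:
\begin{enumerate}
\item $\varphi\circ a-\varphi\circ b$ has nonzero degree;
\item the numbers $\max_{p\in P}\dist(f^j(a(p)),f^j(z))$ and $\max_{p\in P}\dist(f^{-j}(b(p)),f^{-j}(z))$ are less than $\e$ for all $j\ge0$, and tend to $0$ as $j\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
By symmetry, assume that the pair is $(W^s(z),W^u(z))$. By (H2) and the continuity of finitely many iterates, $z$ has compact neighborhoods $X'\subset W^s(z)$ and $Y'\subset W^u(z)$ such that $\diam f^j(X')$ and $\diam f^{-j}(Y')$ are less than $\e$ for all $j\ge0$ and tend to $0$. Take $\varphi$ and $\gamma$ from Definition~\ref{dfn.T}, and $r\in(0,1)$ with $\varphi'(\gamma(D^c))\subset(-r,r)^{m-c}$. Put
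\[
P=[-r,r]^{m-c}\times D^c,\qquad a(v,w)=\varphi^{-1}(v,0)\in X',\qquad b(v,w)=\gamma(w)\in Y'.
\]
Then (2) holds. The homotopy
\[
(v,w)\mapsto\bigl(v-\theta\,\varphi'(\gamma(w)),\,-\varphi''(\gamma(w))\bigr),\qquad0\le\theta\le1,
\]
has no zero on $\partial P$: its first component is nonzero when $v$ is on the boundary of the cube, and its second is nonzero when $w\in\partial D^c$. It joins $\mathrm{id}\times(-\varphi''\circ\gamma)$ to $\varphi\circ a-\varphi\circ b$, which proves (1).
\end{proof}

\section{Shadowing in a neighborhood of the nonwandering set}

Let $U_\rho$ denote the open $\rho$-neighborhood of $\Omega$. We need the shadowing lemma of Anosov and Bowen for finite pseudotrajectories, with continuous dependence. For completeness we include the usual contraction proof (cf.\ \cite{Pi}).

\begin{lem}\label{lem.local}
There is $\rho>0$ with the following property. For all $\eta>0$ and $N\ge0$ there is $d>0$ such that, for every $L\ge0$, each $d$-pseudotrajectory $y=(y_0,\dots,y_L)$ with $y_t\in U_{2\rho}$ for $N\le t\le L-N$ is $\eta$-shadowed by a point $S(y)$ that depends continuously on $y$.
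\end{lem}

\begin{proof}
First let $N=0$. Extend $E^s\oplus E^u$ to a continuous splitting over a neighborhood of $\Omega$. Write $v=v^s+v^u$ and $|v|=\max\{\|v^s\|,\|v^u\|\}$. Fix $\lambda<\mu<1$ with $\lambda$ larger than both norms in (H1). For a $d$-pseudotrajectory $y$ in $U_{2\rho}$, write
\[
\exp_{y_{t+1}}^{-1}\circ f\circ\exp_{y_t}(v)=A_tv^s+B_tv^u+R_t(v),
\]
where $A_t$ and $B_t$ are the diagonal blocks of the derivative of the left side at $0$. If $y_t\in\Omega$ and $y_{t+1}=f(y_t)$, this derivative is the block diagonal map $Df(y_t)$. By continuity and compactness, there are therefore $\rho,r_0,d_0,C>0$ such that, for $d\le d_0$, the map $R_t$ is $(\mu-\lambda)$-Lipschitz on $\{|v|\le r_0\}$ and
\[
\|A_t\|\le\lambda,\qquad\|B_t^{-1}\|\le\lambda,\qquad|R_t(0)|\le Cd.
\]

Choose $0<r<\min\{r_0,\eta/2\}$ and $d\le d_0$ with $Cd\le(1-\mu)r$. Consider the ball of sequences $v=(v_0,\dots,v_L)$ with $v_t\in T_{y_t}M$ and $\max_t|v_t|\le r$. Define $w=\Gamma(v)$ by $w_0^s=0$, $w_L^u=0$ and
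\[
w^s_{t+1}=A_tv_t^s+R_t(v_t)^s,\qquad w_t^u=B_t^{-1}\bigl(v^u_{t+1}-R_t(v_t)^u\bigr),\qquad0\le t<L.
\]
The map $\Gamma$ is $\mu$-Lipschitz and $\Gamma(0)$ has norm at most $Cd$. So $\Gamma$ maps the ball to itself and has a unique fixed point $v$ there. The fixed point equations give $f(\exp_{y_t}v_t)=\exp_{y_{t+1}}v_{t+1}$, and hence $S(y)=\exp_{y_0}v_0$ $\eta$-shadows $y$. If $y^j\to y$, every accumulation point of the fixed points for $y^j$ is a fixed point for $y$. By uniqueness, $S$ is continuous.

Now let $N$ be arbitrary. If $L<2N$, put $S(y)=y_0$. Otherwise apply the first case, with a smaller $\eta$, to $(y_N,\dots,y_{L-N})$, and take the image of the resulting point under $f^{-N}$. In both cases at most $2N$ terms remain, and they are $\eta$-shadowed for small $d$ by the uniform continuity of $f$ and $f^{-1}$.
\end{proof}

\section{The proof of Proposition \ref{pro.glue}}

Let $U=U_\rho$, with $\rho$ from Lemma~\ref{lem.local}. Suppose that the assertion fails for some $k$ and $\e$; we may assume $\e<\rho$. Then there are $1/n$-pseudotrajectories $\{x_t^n;t\in\Z\}$ and finite intervals $I^n$, each containing at most $k$ times with $x_t^n\notin U$, such that $\{x_t^n;t\in I^n\}$ is not $\e$-shadowed. Below, $o(1)$ denotes a quantity tending to $0$ as $n\to\infty$, uniformly in all other variables.

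\medskip\noindent\textbf{Step 1: cutting.}
Pass to a subsequence along which the number of times $t\in I^n$ with $x^n_t\notin U$ is constant, and each gap between consecutive such times either is constant or tends to infinity. Keep the first of these times, and those that follow a gap of the second kind. This gives times $t_1^n<\dots<t_\ell^n$ in $I^n$ with $t_{i+1}^n-t_i^n\to\infty$, and an integer $N$ independent of $n$, such that
\begin{equation}\label{eq.inU}
x_t^n\in U\quad\text{if $t\in I^n$ and $|t-t_i^n|\ge N$ for all $i$.}
\end{equation}
Lemma~\ref{lem.local} excludes $\ell=0$. The times $t_i^n$ cut $I^n$ into closed intervals $I_0^n,\dots,I_\ell^n$, where $I_{i-1}^n$ ends and $I_i^n$ begins at $t_i^n$. The first and the last may be single points.

Passing to a further subsequence, assume that $x^n_{t_i^n}\to z_i$ for each $i$. Then $x^n_{t_i^n+j}\to f^j(z_i)$ for every fixed $j\in\Z$. We can therefore choose integers $N_n\to\infty$ growing so slowly that, for large $n$, we have $2N_n<t_{i+1}^n-t_i^n$ and
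\begin{equation}\label{eq.window}
\dist\bigl(x^n_{t_i^n+j},f^j(z_i)\bigr)=o(1),\qquad|j|\le N_n.
\end{equation}

\medskip\noindent\textbf{Step 2: families of orbit segments.}
Apply Lemma~\ref{lem.cross} at $z_i$, with $\e/2$ in place of $\e$, to obtain $P_i,\varphi_i,a_i,b_i$. Let $P=P_1\times\dots\times P_\ell$. For $p=(p_1,\dots,p_\ell)\in P$ and $0\le i\le\ell$, define a sequence $\{y_t;t\in I_i^n\}$, continuous in $p$, by
\[
y_t=\begin{cases}
f^j(a_i(p_i)),&\text{if }i>0\text{ and }t=t_i^n+j,\ 0\le j\le N_n,\\
f^{-j}(b_{i+1}(p_{i+1})),&\text{if }i<\ell\text{ and }t=t_{i+1}^n-j,\ 0\le j\le N_n,\\
x_t^n,&\text{otherwise.}
\end{cases}
\]
By \eqref{eq.window} and Lemma~\ref{lem.cross}\,(2),
\begin{equation}\label{eq.close}
\dist(y_t,x_t^n)\le\e/2+o(1),\qquad t\in I_i^n,
\end{equation}
and this distance is $o(1)$ at the times with $j=N_n$. Hence, at every step, either $y_{t+1}=f(y_t)$, or $y_t$ and $y_{t+1}$ are $o(1)$-close to $x_t^n$ and $x_{t+1}^n$. So $\{y_t\}$ is an $o(1)$-pseudotrajectory. For large $n$, \eqref{eq.inU} and \eqref{eq.close} show that all its terms, except possibly the first $N$ and the last $N$, lie in $U_{2\rho}$.

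Lemma~\ref{lem.local} now provides a true orbit segment over $I_i^n$ that depends continuously on $p$ and is $o(1)$-close to $\{y_t\}$. By \eqref{eq.close}, for large $n$ this segment $\e$-shadows $\{x_t^n;t\in I_i^n\}$, whatever $p$ is.

\medskip\noindent\textbf{Step 3: matching the ends.}
For $1\le i\le\ell$, let $a_i^n(p)$ be the first point of the segment over $I_i^n$, and let $b_i^n(p)$ be the last point of the segment over $I_{i-1}^n$. These continuous functions of $p\in P$ converge uniformly to $a_i(p_i)$ and $b_i(p_i)$, which range over a compact subset of the domain of $\varphi_i$. Thus
\[
\Phi_n:P\to\R^{m\ell},\qquad\Phi_n(p)=\bigl(\varphi_i(a_i^n(p))-\varphi_i(b_i^n(p))\bigr)_{i=1}^\ell,
\]
is defined for large $n$, and converges uniformly to the Cartesian product of the maps $\varphi_i\circ a_i-\varphi_i\circ b_i$. This product has nonzero degree by Lemma~\ref{lem.cross}\,(1), so $\Phi_n$ has a zero $p$ for large $n$. For this $p$ we have $a_i^n(p)=b_i^n(p)$ for all $i$. The $\ell+1$ segments then form a single orbit segment that $\e$-shadows $\{x_t^n;t\in I^n\}$, a contradiction. \qed

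\section{Proof of Theorem \ref{thm.main}}

Let $U$ be given by Proposition~\ref{pro.glue}. The compact set $M\setminus U$ consists of wandering points. Cover it by open sets $O_1,\dots,O_K$ with $f^j(O_i)\cap O_i=\emptyset$ for all $j\ge1$. Let $\e>0$ be so small that the $\e$-ball around each point of $M\setminus U$ lies in some $O_i$. Take $d$ from Proposition~\ref{pro.glue} for this $\e$ and $k=K+1$, and let $\{x_t;t\in\Z\}$ be a $d$-pseudotrajectory.

There are at most $K$ times with $x_t\notin U$. Otherwise some finite interval contains exactly $K+1$ of them, and the proposition gives a true orbit that lies in $O_1\cup\dots\cup O_K$ at $K+1$ different times. This orbit visits some $O_i$ twice, which is impossible.

The proposition therefore applies to every interval $[-n,n]$, and yields a point $w_n$ that $\e$-shadows $\{x_t;|t|\le n\}$. Any accumulation point of $(w_n)$ $2\e$-shadows the whole pseudotrajectory. Since $\e$ can be taken arbitrarily small, $f$ has the shadowing property. \qed

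\begin{rk}
The absence of cycles, which is a step in the proof in \cite{Mu}, is here a consequence. A cycle would contain a wandering point that is chain recurrent, whereas shadowing forces chain recurrent points to be nonwandering.
\end{rk}

\section{The proof of Theorem \ref{thm.low}}

In the next proposition, the inequality is \cite[Proposition 1]{PP} and the case $c=1$ is in \cite{Mu}. The case $c=2$ is a classical extension argument for maps to the circle (cf.\ \cite{HW}).

\begin{pro}\label{pro.low}
Suppose that $f$ satisfies the $C^0$ transversality condition. Let $(X,Y)$ be $(W^s(z),W^u(z))$ or $(W^u(z),W^s(z))$, and let $c=m-\dim X$. Then $\dim Y\ge c$. If $c\le2$, then $(X,Y)$ satisfies the condition $T$ at $z$.
\end{pro}

\begin{proof}
We may assume $c\ge1$. Let $h:\R^\kappa\to Y$ be the immersion of $Y$, with $h(0)=z$. Given neighborhoods $X'$ and $Y'$ of $z$, choose an adapted chart $\varphi$ with $X_\varphi\subset X'$, and a closed ball $Q\subset\R^\kappa$ centered at $0$ with $h(2Q)\subset Y'\cap V$. Put $g=\varphi''\circ h|_Q$. We claim that, for some $\delta>0$,
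\begin{equation}\label{eq.stable}
\text{every continuous $\tilde g:Q\to\R^c$ with $\sup|\tilde g-g|\le2\delta$ has a zero.}
\end{equation}
Indeed, extend $\tilde g-g$ to a continuous map $e:\R^\kappa\to\R^c$ supported in $2Q$ with $|e|\le2\delta$. Put $\tilde h=\varphi^{-1}\circ(\varphi\circ h+(0,e))$ on $2Q$, and $\tilde h=h$ elsewhere. For small $\delta$, this map is well defined, continuous, and as close to $h$ as we wish. By $C^0$ transversality, $\tilde h(Q)$ meets $X_\varphi$, which means that $\tilde g$ has a zero.

If $\kappa<c$, the image of the $C^1$ map $g$ has measure zero. Then $g-v$ has no zero for some arbitrarily small $v\in\R^c$, contrary to \eqref{eq.stable}. Hence $\dim Y\ge c$.

For $c\le2$ it suffices to find a continuous $\sigma:D^c\to Q$ such that $g\circ\sigma$ has nonzero degree, and to set $\gamma=h\circ\sigma$.

\medskip\noindent\textbf{Case 1: $c=1$.}
By \eqref{eq.stable}, both $g+\delta$ and $g-\delta$ have zeros, so $g$ takes both signs. Let $\sigma$ be a segment joining points where the signs are opposite.

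\medskip\noindent\textbf{Case 2: $c=2$.}
Identify $\R^2$ with $\mathbb C$. Suppose that $g$ has winding number zero along every loop in the locally path connected set $G=\{q\in Q;g(q)\ne0\}$. Then $g=|g|\exp(i\psi)$ on $G$ for a continuous real function $\psi$. By Tietze's theorem, some continuous $\tilde\psi:Q\to\R$ agrees with $\psi$ on the closed set $\{|g|\ge\delta\}$. The map $\tilde g=\max\{|g|,\delta\}\exp(i\tilde\psi)$ is within $2\delta$ of $g$ and has no zero, contrary to \eqref{eq.stable}. So $g$ has nonzero winding number along some loop in $G$. As $Q$ is convex, this loop extends to the required map $\sigma:D^2\to Q$.
\end{proof}

Now assume the hypotheses of Theorem~\ref{thm.low}, and let $z\in M$. If $W^s(z)$ and $W^u(z)$ both had codimension at least $3$, both would have dimension at most $2$, contradicting the inequality in Proposition~\ref{pro.low}. So one of them has codimension at most $2$, and one of the two pairs satisfies the condition $T$ at $z$. Theorem~\ref{thm.main} completes the proof. \qed

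\end{document}
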